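\documentclass{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\st}[1]{\mathrm{StMod}_{#1}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\pics}{\mathfrak{pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kos}{/\!\!/}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
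\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Picard groups of localized stable module categories]{Weights, monodromy,
and Picard groups of localized stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian $p$-group of rank $n$, and localize its stable module
category over an open subset $U$ of the support variety $\PP^{n-1}$. We compute
the Picard group of the localization for every affine $U$, and we determine all
pairs $(A,U)$ for which it is generated by the suspension of the unit. We also
extend Mathew's local form of Dade's theorem, which concerns finite-dimensional
modules, affine $U$ and odd $p$. At every prime, its conclusion holds whenever
$\cO_U(-1)$ has no cohomology in odd degrees $\geq 3$. It holds for all $U$ if
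and only if $n \leq 4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Localized stable module categories}

Throughout, $k$ is a field of characteristic $p>0$ and
\[ A = C_{q_1} \times \dots \times C_{q_n} \]
is an abelian $p$-group of rank $n \geq 1$. The standard degree two classes of
the factors generate a polynomial ring $S = k[x_1, \dots, x_n] \subset
H^*(A;k)$, and supports of $k[A]$-modules are subsets of $\PP^{n-1} =
\mathrm{Proj}\, S$.

\begin{definition}
For a nonempty open subset $U \subset \PP^{n-1}$, let $(\st{A})_U$ be the
localization of the stable module category which kills the objects supported
outside $U$. We write $\pic(A,U)$ for its Picard group, and $\langle \Sigma k
\rangle$ for the subgroup of suspensions of the unit.
\end{definition}

Dade's classification of endotrivial modules \cite[Th.~10.1]{Dade} says that
$\pic(A, \PP^{n-1}) = \langle \Sigma k\rangle$. Mathew gave a proof by descent
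along a torus action, and obtained the following local statement.

\begin{theorem}[{Mathew \cite[Th.~1.4]{Mathew}}]
\label{mathewthm}
Let $p$ be odd and $U$ affine. A finite-dimensional $k[A]$-module which becomes
invertible over $U$ becomes equivalent there to some $\Sigma^i k$.
\end{theorem}

He also showed that $\pic(A,U)/\langle \Sigma k \rangle$ is always $p$-power
torsion, and left its determination open \cite[\S 5.3]{Mathew}. We are not
aware of a later improvement of either result. Related work includes the gluing
of invertible objects by Balmer and Favi \cite{BF}, Balmer's results on Picard
groups with $p$ inverted \cite{Balmer}, Carlson's calculation of endomorphisms
of the unit in certain localizations \cite{Carlson}, and the study of locally
dualizable modules in \cite{BIKP, CI}.

\subsection{Picard groups}

The local Picard groups turn out to be large in most cases. They are described
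by the following vector bundles.

\begin{definition}
For $I \subset \{1, \dots, n\}$, put $\delta(I) = \sum_{i \in I} (1 - 2/q_i)$.
For $s \geq 0$, put
\[ \cE^s = \bigoplus_{\substack{s + |I| \ \mathrm{odd} \\ s + \delta(I) > 1}}
\cO_{\PP^{n-1}}\Bigl( -\frac{s + |I| - 1}{2}\Bigr), \]
where the sum is over subsets $I$.
\end{definition}

\begin{theorem}
\label{affinethm}
For every $p$, every $A$ and every affine $U$, there is an isomorphism
\[ \pic(A,U) \simeq \langle \Sigma k \rangle \times H^0(U, \cE^0). \]
\end{theorem}

In rank three, for instance, the second factor is $H^0(U, \cO(-1))$ if $1/q_1 +
1/q_2 + 1/q_3 < 1$, and it is zero otherwise. In particular,
Theorem~\ref{mathewthm} does not extend to arbitrary invertible objects. For
general $U$ we prove:

\begin{theorem}
\label{generalthm}
For every $U$, there is a decomposition
\[ \pic(A,U) \simeq \langle \Sigma k\rangle \times H^0(U, \cE^0) \times \pic^1
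\]
and a finite filtration $\pic^1 \supset \pic^2 \supset \cdots \supset 0$ with
injections
\[ \pic^s/\pic^{s+1} \hookrightarrow H^s(U, \cE^s), \quad s \geq 1. \]
The $s$th injection is bijective if $H^r(U, \cO(-1)) = 0$ for all $r \geq s+2$.
\end{theorem}

Thus all the injections are bijective if $n \leq 4$. If $U$ is the complement
of a complete intersection of codimension $c$, then $\pic(A,U) \simeq \langle
\Sigma k \rangle \times H^{c-1}(U, \cE^{c-1})$. The injections are not always
bijective (Example~\ref{strict}), and we do not determine their images in
general. Nevertheless, we can say exactly where Dade's theorem remains true.

\begin{corollary}
\label{cycliccor}
One has $\pic(A,U) = \langle \Sigma k \rangle$ if and only if one of the
following holds:
\begin{enumerate}
\item $U = \PP^{n-1}$ or $n \leq 2$.
\item $U$ is affine and $A$ is isomorphic to $C_3^3$, $C_3^4$, $C_2^{n-2}
\times C_4^2$, or $C_2^{n-1} \times C_{2^m}$ for some $m \geq 1$.
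\item $A \simeq C_2^n$ and $H^s(U, \cO(-1)) = 0$ for all $s \geq 2$.
\end{enumerate}
\end{corollary}

\subsection{Finite-dimensional modules}

One might hope that Theorem~\ref{mathewthm} holds with no hypothesis on $p$ or
on $U$. The hypothesis on $p$ can be removed. The hypothesis on $U$ can be
greatly weakened, but not removed.

\begin{theorem}
\label{fdthm}
Let $p$ be any prime.
\begin{enumerate}
\item Suppose $H^s(U, \cO(-1)) = 0$ for all odd $s \geq 3$. Then every
finite-dimensional $k[A]$-module which becomes invertible over $U$ becomes
equivalent there to some $\Sigma^i k$.
\item This conclusion fails if $U$ is the complement of $\{x_1 = \dots = x_c =
0\}$, where $c$ is even and $4 \leq c \leq n-1$.
\end{enumerate}
Consequently, the conclusion holds for every $U$ if and only if $n \leq 4$.
\end{theorem}

Part (1) applies to any union of three affine open subsets, and to the
complement of any complete intersection of odd codimension. We do not know
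whether its hypothesis is necessary for each individual $U$.

\subsection{Our approach}

As in \cite{Mathew}, we study an invertible object $L$ through its
\emph{monodromy}: each element of $A$ acts on $L$ by a unit in the endomorphism
ring of the localized trivial module. Over an affine $U$, the monodromy
determines $L$ up to suspension. The problem is to decide which monodromies
occur.

For this we use the grading of the algebra $k[A] = k[t_1, \dots,
t_n]/(t_i^{q_i})$ in which $t_i$ has \emph{weight} $1/q_i$. The group $H^0(U,
\cE^0)$ is the positive weight part of the localized cohomology in degree one.
We deform the unit along each such class to obtain an invertible object. We
then exclude weights $\leq 0$ by an estimate for traces
(Theorem~\ref{traceestimate}), which is the main new ingredient.

Both steps use the description of modules over a complete intersection by
matrix factorizations, due to Eisenbud \cite{Eisenbud}, Orlov \cite{Orlov} and
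Burke--Walker \cite{BW}, in the explicit form used by Dyckerhoff \cite{Dyck}.
They also use a degeneration of the coproduct on $k[A]$ to the one with $t_i$
primitive; this change of coproduct is familiar from, e.g., \cite{BIK}. General
open subsets are treated with the descent spectral sequence of \cite{MS}.
Finally, the counterexamples in Theorem~\ref{fdthm} come from the vanishing of
the even $K$-groups of $\FF_p[t]/t^q$, due to Hesselholt and Madsen \cite{HM}.

\section{Stable module categories and matrix factorizations}

\subsection{Generalities}

We grade homologically. Let $R = k^{hA}$ be the $\mathbf{E}_\infty$-ring of
cochains on $BA$. The nonempty affine open subsets of $\PP^{n-1}$ are the sets
$D_+(g)$, and the rings $R[g^{-1}]$ glue to a sheaf $\cR$ of
$\mathbf{E}_\infty$-rings. Put $R_U = \Gamma(U, \cR)$. There are symmetric
monoidal equivalences $(\st{A})_U \simeq \md(R_U)$, and these
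$\infty$-categories form a Zariski sheaf in $U$ \cite[\S\S 2.2, 5.3]{Mathew}.

Choose a generator $a_i$ of $C_{q_i}$, and put $t_i = a_i - 1$ and $w_i =
1/q_i$. Let $y_1, \dots, y_n \in \pi_{-1} R = \Hom(A,k)$ be dual to the $a_i$.
Then $\pi_* R$ is free over $S$ on the ordered monomials $y_I$, $I \subset \{1,
\dots, n\}$. One has $y_i^2 = x_i$ if $q_i = 2$, and $y_i^2 = 0$ otherwise.

We give $t_i$, $x_i$, $y_i$ the weights $w_i$, $-1$, $-w_i$ respectively. Then
\begin{equation}
\label{weights}
\pi_d \cR = \bigoplus_{d + |I| \ \mathrm{even}} \cO\Bigl(-\frac{d +
|I|}{2}\Bigr) y_I, \qquad \text{and the $I$th summand has weight } \frac{d +
\delta(I)}{2}.
\end{equation}
So $\cE^s$ is the positive weight part of $\pi_{s-1}\cR$. We say that an
element has weight $> v$ (or $\geq v$) if all its homogeneous components do.

Let $B \subset \pi_* R$ be the subring generated by $S$ and the $y_i$ with $q_i
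= 2$. It is a polynomial ring, and maps isomorphically to $\pi_* R$ modulo
nilpotents. Let $\cB \subset \pi_* \cR$ be the associated sheaf of graded
rings. The nilradical of $\pi_0 \cR$ is its positive weight part $\cN = \cE^1$,
and $(\pi_0 \cR)^\times = \cB_0^\times \times (1 + \cN)$.

A section of $\cN$ is uniquely a sum $\sum f_J y_J$, where $f_J \in \cB$ and
$J$ runs over the nonempty subsets of $\{i : q_i > 2\}$. Since $y_J^2 = 0$, the
map $\sum f_J y_J \mapsto \prod (1 + f_J y_J)$ is a homomorphism. It is the
identity on the associated graded for the weight filtration, so it has an
inverse
\begin{equation}
\label{log}
\log \colon 1 + \cN \xrightarrow{\ \simeq\ } \cN.
\end{equation}
If $\nu \in \cN$ has weight $\geq v$, then $\log(1+\nu) - \nu$ has weight
$>v$.

\subsection{A model for the cochains}

Put $W = \sum x_i t_i^{q_i} \in S[t] = S[t_1, \dots, t_n]$, an element of
degree $-2$ and weight $0$. A \emph{curved module} over a graded $S[t]$-algebra
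$Q$ is a graded $Q$-module with an endomorphism $D$ of degree $-1$ such that
$D^2 = W$. It is a \emph{matrix factorization} if it is finite free over $Q$.
When weights are present, $D$ is required to have weight $0$. A graded
$Q/W$-module is a curved module with $D = 0$. The homomorphisms between two
curved modules form a dg $Q$-module. Brackets denote graded commutators.

\begin{construction}
Let $X$ be the exterior algebra over $S[t]$ on generators $\theta_i$ of degree
$1$ and weight $w_i$, and let $\iota_i$ be contraction with $\theta_i$. Then
$X$ is a matrix factorization with
\[ D = \sum_i \bigl( t_i \iota_i + x_i t_i^{q_i - 1} \theta_i \bigr). \]
Let $E = \End_{S[t]}(X)$, a weight-graded dg algebra. In $E$, put $y_i =
\iota_i - x_i t_i^{q_i - 2}\theta_i$. Then
\begin{equation}
\label{relations}
d\theta_i = t_i, \qquad d y_i = 0, \qquad [\theta_i, y_j] = \delta_{ij}.
\end{equation}
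\end{construction}

Note that $D \equiv 0$ modulo $(t)$. In particular, the augmentation $X \to S$
which kills the $t_i$ and the $\theta_i$ is a map of curved modules.

\begin{proposition}
\label{model}
The maps $\bigoplus_I S y_I \to E \to \Hom_{S[t]}(X,S)$ are quasi-isomorphisms.
There is a quasi-isomorphism of weight-graded dg $k[t]$-algebras $E \to
\End_{k[A]}(Y)$, where $Y$ is a free resolution of $k$.
\end{proposition}
\begin{proof}
The products $\theta_J y_I$ form an $S[t]$-basis of $E$. By \eqref{relations},
$E$ is a sum of Koszul complexes on $t_1, \dots, t_n$, one for each $y_I$. The
$y_I$ map to a basis of $\Hom(X,S)$, whose differential is zero. This proves
the first claim.

Let $S^\vee$ be the graded $k$-dual of $S$, and put $Y = X \otimes_{S[t]}
(S^\vee \otimes_k k[A])$. For $n = 1$ this is the periodic resolution of $k$,
with differentials $t$ and $t^{q-1}$. In general it is the tensor product of
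these resolutions. The algebra $E$ acts on $Y$, and the composite
\[ E \to \End_{k[A]}(Y) \xrightarrow{\ \simeq\ } \Hom_{k[A]}(Y,k) =
\Hom_{S[t]}(X,S) \]
is the quasi-isomorphism just considered.
\end{proof}

Thus $E$ models the associative ring spectrum underlying $R$. The two meanings
of $x_i$ and $y_i$ agree up to normalizations of sign, which we ignore. By
localizing the first map in Proposition~\ref{model}, we obtain an equivalence
of sheaves of spectra
\begin{equation}
\label{formal}
\cR \simeq \prod_d \Sigma^d \pi_d \cR.
\end{equation}

\subsection{Filtered modules}

The tensor product of $k[A]$-modules does not respect the weight grading, but
it does respect the associated filtration.

\begin{construction}
Let $e = \max q_i$, and let $\hbar$ be a variable of degree $0$ and weight
$-1/e$. The Rees algebra of $k[A]$ is the weight-graded cocommutative Hopf
algebra over $k[\hbar]$ given by
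\[ H = k[\hbar, t]/(t_i^{q_i}), \qquad \Delta t_i = t_i \otimes 1 + 1 \otimes
t_i + \hbar^{e w_i}\, t_i \otimes t_i . \]
Let $T$ be a localization of $S$ at a set of nonzero homogeneous elements. In
the derived $\infty$-category of weight-graded $H$-modules, with tensor product
over $k[\hbar]$, take the thick subcategory generated by the weight twists of
the unit. Form its $\mathrm{Ind}$-completion, localize along $S \to T$, and let
$\cC_T^{\fil}$ be the subcategory of compact objects. Define $\cC^{\gr}_T$ in
the same way from $H/\hbar$, and $\cC_T$ from $H/(\hbar - 1) = k[A]$, without
weights. We obtain symmetric monoidal functors
\[ \cC_T \xleftarrow{\ \hbar = 1\ } \cC^{\fil}_T \xrightarrow{\ \hbar = 0\ }
\cC^{\gr}_T , \]
and all objects of these categories are dualizable.
\end{construction}

If $U = D_+(g)$ and $T = S[g^{-1}]$, then $\cC_T$ consists of the compact
$R_U$-modules. Put $E_T = E \otimes_S T$. By Proposition~\ref{model} and Morita
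theory, the three categories consist of the compact right dg modules over
$E_T$, over the weight-graded algebra $E_T[\hbar]$, and over the weight-graded
algebra $E_T$ respectively. These identifications are $k[t]$-linear, and they
commute with both specializations of $\hbar$.

\begin{lemma}
\label{nakayama}
The functor $\cC_T^{\fil} \to \cC_T^{\gr}$ is conservative. In particular, it
detects invertible objects.
\end{lemma}
\begin{proof}
For $M \in \cC^{\fil}_T$, the module $\pi_* M$ is finitely generated over
$T[\hbar]$. Since the weight of an element of $T$ is half its degree, the
weights in each $\pi_d M$ are bounded above. If $M/\hbar = 0$, then $\hbar$ is
surjective on $\pi_d M$ and lowers weights, so $M = 0$. For the last assertion,
consider the coevaluation $\one \to M \otimes M^\vee$.
\end{proof}

\subsection{Compact objects}

We treat the three categories together. Write $C$ for the relevant coefficient
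ring, $T$ or $T[\hbar]$. Let $Q$ be the $(t)$-adic completion of $C[t]$, formed
separately in each degree, or in each degree and weight when weights are
present. This gives rings $T[[t]]$, $Q^{\fil}$ and $T[t]$, with
\[ Q^{\fil}[\hbar^{-1}] \simeq T[[t]][\hbar^{\pm 1}], \qquad Q^{\fil}/\hbar =
T[t]. \]
For a curved $Q$-module $N$, put $\Phi(N) = \Hom_{S[t]}(X,N)$. This is a dg
module over $E \otimes_S C$, and $\Phi$ is exact. A dg $C$-module $V$ is a
curved module on which the $t_i$ act by zero, and Proposition~\ref{model} gives
\begin{equation}
\label{phiV}
\Phi(V) \simeq V \otimes_S E.
\end{equation}

We write $M \kos (f_1, \dots, f_n)$ for the iterated cofiber of elements $f_i
\in k[t]$ on a module $M$. If each $f_i$ is null on $M$, then this is a sum of
$2^n$ shifts and twists of $M$. Indeed, $f_i$ is a natural transformation, so it
is also null on any such sum.

Let $F$ denote the localization of $S$ at all nonzero homogeneous elements. The
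following is a variant of standard facts \cite{Eisenbud, Dyck}.

\begin{proposition}
\label{compact}
\begin{enumerate}
\item If $P$ is a matrix factorization over $Q$, then $\Phi(P)$ is compact.
\item Suppose that $T = F$, or that we are working in $\cC^{\gr}_S$. Then
$\Phi(N)$ is compact for every finitely generated graded $Q/W$-module $N$.
\item Every object of $\cC_F$ is equivalent to $\Phi(N)$ for some finitely
generated graded $F[[t]]/W$-module $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose a basis of $P$ and differentiate $D^2 = W$ with respect to $x_i$.
This gives $[D, \partial D/\partial x_i] = t_i^{q_i}$, so $t_i^{q_i}$ is null
on $\Phi(P)$. Hence $\Phi(P)$ is a retract of $\Phi(P) \kos (t_1^{q_1}, \dots,
t_n^{q_n})$. The latter is finitely built from twists of $\Phi(P) \kos (t)
\simeq \Phi(P/tP)$. Now $P/tP$ is a dg module with finitely generated homology
over the regular ring $C$, so it is perfect. We conclude by \eqref{phiV}.

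(2) In these cases $Q$ is a regular local ring in the graded sense. Suppose
first that $N$ has a finite free resolution $0 \to P_1 \xrightarrow{\phi} P_0
\to N \to 0$ over $Q$. Then $\phi$ and $W\phi^{-1}$ make $P = P_0 \oplus \Sigma
P_1$ into a matrix factorization. The surjection $P \to N$ has contractible
kernel, so $\Phi(N) \simeq \Phi(P)$ is compact. For $N = Q/W$, the
factorization $P$ is itself contractible. Therefore passing to a syzygy over
$Q/W$ only changes $\Phi(N)$ by a shift. Sufficiently high syzygies have
projective dimension at most one over $Q$.

(3) The homotopy category of matrix factorizations over $Q = F[[t]]$ is
idempotent complete. Indeed, the closed degree zero endomorphisms of an object
form a finite algebra over the complete local ring $F_0[[t]]$, so idempotents
lift to it from any quotient ring. The Koszul calculation in
Proposition~\ref{model} shows that $E_F \to \End_Q(X \otimes Q)$ is a
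quasi-isomorphism. Hence $\Phi$ identifies the thick subcategory generated by
$X \otimes Q$ with the homotopy category of $\cC_F$. Finally, any matrix
factorization $P$ arises as in (2) from $N =
P_{\mathrm{even}}/DP_{\mathrm{odd}}$.
\end{proof}

\section{Monodromy}

\subsection{The torus action}

For $L \in \pic(A,U)$, multiplication by $a_i$ is an automorphism of $L$, and
so defines a unit $\chi_i(L) \in (\pi_0 R_U)^\times$. Each $\chi_i$ is a
homomorphism which is trivial on $\langle \Sigma k\rangle$, and
\begin{equation}
\label{tracechi}
\tr(t_i \mid L) = (\chi_i(L) - 1) \dim L, \qquad \dim L \in (\pi_0
R_U)^\times.
\end{equation}

Following \cite[\S 3]{Mathew}, let the torus $B\ZZ^n$ act on $BA$ by
translation via $a_1, \dots, a_n$. It then acts on $\cR$, and on the sheaf of
Picard spectra $\pics(\cR)$. The $i$th circle induces a derivation $\partial_i$
of degree $1$ on $\pi_* \cR$. Since $x_j$ and $y_j$ are primitive, $\partial_i$
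is $S$-linear, and $\partial_i y_j = \delta_{ij}$ for a suitable orientation.
So $\partial_i$ raises weights by $w_i$, and it carries distinct basis elements
$y_I$ with $i \in I$ to distinct basis elements, up to sign. It follows that
\begin{equation}
\label{kernel}
\text{the common kernel of the $\partial_i$ on $H^s(U, \pi_d \cR)$ is the
summand $I = \emptyset$ of \eqref{weights}.}
\end{equation}
There is no such summand when $d$ is odd.

The circles likewise induce maps $m_i \colon \Sigma \pics(\cR) \to \pics(\cR)$,
which anticommute for distinct $i$ (cf.\ \cite[\S 4.2]{Mathew}). Recall that
$\pi_1 \pics(R_U) = (\pi_0 R_U)^\times$ and that $\pi_{d+1}\pics(R_U) = \pi_d
R_U$ for $d \geq 1$.

\begin{lemma}
\label{operators}
Up to a sign depending only on the degree, $m_i$ acts as $\chi_i$ on $\pi_0
\pics(R_U)$, as $u \mapsto u^{-1} \partial_i u$ on $\pi_1$, and as $\partial_i$
on the higher homotopy groups. In particular, for $i \neq j$,
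\begin{equation}
\label{closed}
\chi_j(L)^{-1} \partial_i \chi_j(L) + \chi_i(L)^{-1} \partial_j \chi_i(L) = 0.
\end{equation}
\end{lemma}
\begin{proof}
Transport around the $i$th circle is multiplication by $a_i$, which gives the
first claim. Let $u \in R_U^0(S^d)$ be a unit. The circle action carries it to
$u + \sigma \partial_i u \in R_U^0(S^1 \times S^d)$, where $\sigma$ is the
fundamental class of $S^1$. The class $m_i(u)$ is represented by the quotient
of this by $u$, namely $1 + \sigma u^{-1}\partial_i u$. If $d \geq 1$ and $u =
1 + r$ with $r$ reduced, this equals $1 + \sigma \partial_i r$, since products
of reduced classes on $S^d$ vanish.
\end{proof}

\subsection{Objects with trivial monodromy}

For the rest of this section, $U = D_+(g)$ and $T = S[g^{-1}]$. For odd $p$,
the next result follows from the descent theorem of \cite[\S 5.2]{Mathew}. We
give a different argument which works at all primes.

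\begin{proposition}
\label{trivialmonodromy}
If $L \in \pic(A,U)$ and $\chi_i(L) = 1$ for all $i$, then $L \in \langle
\Sigma k \rangle$.
\end{proposition}
\begin{proof}
Represent $L$ by a semifree $E_T$-module. Then $L \kos (t) \simeq L/tL$ is a dg
module over $E_T/tE_T$, which is a matrix algebra over $T$ with zero
differential. So it has the form $\Phi(V)$ for a dg $T$-module $V$. Since each
$t_i$ is null on $L$, we obtain
\begin{equation}
\label{retract}
V \otimes_T E_T \simeq \bigoplus_I \Sigma^{|I|} L.
\end{equation}
In particular, $\pi_* V$ is finitely generated, so $V$ is perfect. We may
assume it is semifree. We will show that $\pi_* V$ is projective.

The central action of $T \subset E_T$ makes the ring $\pi_* \End(L) \simeq
\pi_* R_U$ into a finite $T$-algebra. We need not identify this structure with
the usual one. For the usual one, $\pi_* R_U$ is finite free, so it has depth
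$n$ at every maximal ideal of its even part. Depth is unchanged by finite ring
maps, so $\pi_*\End(L)$ is projective for the central action too, by the
Auslander--Buchsbaum formula. Taking endomorphisms in \eqref{retract}, we
conclude that $\pi_* \End_T(V)$ is projective over $T$.

Localize at a homogeneous prime $\mathfrak{p}$. By cancelling invertible matrix
entries in a finite semifree model, we may assume that $V$ is free of some rank
$b$, with differential $d \equiv 0 \bmod \mathfrak{p}$. Since $\End_T(V)$ has
free homology, the rank of that homology can be computed modulo $\mathfrak{p}$,
where it is $b^2$. At the generic point it is $(b - 2\,\mathrm{rank}\, d)^2$.
Hence $d = 0$, and $\pi_* V$ is projective.

By \eqref{retract}, $\pi_* L$ is projective over $\pi_* R_U$, and hence
invertible. Modulo nilpotents it is an invertible graded module over the
factorial ring $B[g^{-1}]$, so it is free on a homogeneous generator. A lift of
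this generator gives an equivalence $\Sigma^i R_U \simeq L$.
\end{proof}

\subsection{The trace estimate}

A compact object over $U$ need not come from a finite-dimensional module. The
idea of the next proof is that, at the generic point, it has a filtration whose
associated graded does.

\begin{theorem}
\label{traceestimate}
For every $M \in \cC_T$, the element $\tr(t_i \mid M) \in \pi_0 R_U$ has weight
$> w_i$. Consequently $\chi_i(L) - 1$ has weight $> w_i$ for every $L \in
\pic(A,U)$.
\end{theorem}
\begin{proof}
The map $\pi_* E_T \to \pi_* E_F$ is injective, so we may replace $T$ by $F$.
By Proposition~\ref{compact}(3), $M \simeq \Phi(N)$ for a finitely generated
$F[[t]]/W$-module $N$. Choose a finitely generated graded $Q^{\fil}$-submodule
$\widetilde{N} \subset N[\hbar^{\pm 1}]$ with $\widetilde{N}[\hbar^{-1}] =
N[\hbar^{\pm 1}]$. By Proposition~\ref{compact}(2), $\widetilde{M} =
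\Phi(\widetilde{N})$ belongs to $\cC^{\fil}_F$. Its specializations at $\hbar =
1$ and $\hbar = 0$ are $M$ and $\Phi(\widetilde{N}/\hbar)$.

The trace of $t_i$ on $\widetilde{M}$ is homogeneous of weight $w_i$ in $(\pi_0
E_F)[\hbar]$. So it equals $\sum_{j \geq 0} \hbar^j \tau_j$, where $\tau_j \in
\pi_0 E_F$ has weight $w_i + j/e$. Symmetric monoidal functors preserve traces,
and therefore
\[ \tr(t_i \mid M) = \sum_{j \geq 0} \tau_j, \qquad \tr\bigl(t_i \mid
\Phi(\widetilde{N}/\hbar)\bigr) = \tau_0. \]

Now $\widetilde{N}/\hbar$ is a finitely generated module over $F[t]/W$, graded
by degree and weight. Hence it is the localization of a finitely generated
graded $S[t]/W$-module $N_0$. By Proposition~\ref{compact}(2), $\Phi(N_0)$
belongs to $\cC_S^{\gr}$, so $\tau_0$ comes from an element of weight $w_i$ in
$\pi_0 E$. But $\pi_0 E = k$ has weight zero. Thus $\tau_0 = 0$.

The last assertion follows from \eqref{tracechi}, because all weights in $\pi_0
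R_U$ are nonnegative.
\end{proof}

\section{Calculation of the Picard groups}

\subsection{Construction of invertible objects}

We keep $U = D_+(g)$ and $T = S[g^{-1}]$. Let $\pic^+ \subset \pic(A,U)$
consist of the specializations at $\hbar = 1$ of those $\widetilde{L} \in
\cC_T^{\fil}$ with $\widetilde{L}/\hbar \simeq \one$. Such $\widetilde{L}$ are
invertible by Lemma~\ref{nakayama}, so $\pic^+$ is a subgroup.

\begin{proposition}
\label{construct}
Let $f y_I \in \pi_{-1} R_U$, where $f \in T$, and suppose that its weight $v =
(\delta(I) - 1)/2$ is positive. Then there is an $L \in \pic^+$ such that, for
all $i$,
\[ \chi_i(L) = 1 - \partial_i(f y_I) + (\text{terms of weight} > v + w_i). \]
\end{proposition}
\begin{proof}
Let $E_I \subset E$ be the dg algebra attached to the factors of $A$ indexed by
$I$. We choose elements $\alpha_r \in E_I$ for $r \geq 1$, of odd degree $-1 -
r(|I|-1)$ and weight $-r \sum_{i \in I} w_i$, such that
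\[ \alpha_1 = y_I, \qquad d \alpha_r = - \sum_{a + b = r} \alpha_a \alpha_b. \]
Inductively, the right-hand side is a cycle of degree $-2 - r(|I|-1)$. If it
were not a boundary, then \eqref{weights} would give a subset $J \subset I$
with $-2r\sum_{i \in I} w_i = -2 - r(|I|-1) + \delta(J)$. This says that
\[ \delta(J) = 2 + r(\delta(I) - 1) > \delta(I), \]
which is impossible. So the $\alpha_r$ exist.

The element $f^r \alpha_r$ has degree $-1$ and weight $rv$. As $E_T$ is finite
free over $T[t]$ and $v > 0$, the $(t)$-adic order of $f^r\alpha_r$ tends to
infinity. Hence
\[ \alpha = \sum_{r \geq 1} \hbar^{erv} f^r \alpha_r \]
converges to an endomorphism of $X \otimes Q^{\fil}$ of degree $-1$ and weight
$0$. By construction $(D + \alpha)^2 = W$. Let $P$ be the resulting matrix
factorization. By Proposition~\ref{compact}(1), $\widetilde{L} = \Phi(P)$ is
compact, and $\widetilde{L}/\hbar = E_T$ is the unit. Let $L \in \pic^+$ be its
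specialization at $\hbar = 1$.

By \eqref{relations}, we have in $\End(P)$ an equation
\[ [D + \alpha, \theta_i] = t_i + \hbar^{ev} u_i, \qquad u_i \equiv f\,
\partial_i y_I \bmod \hbar. \]
Since $\hbar$ is a nonzerodivisor on $\End(P)$, the element $u_i$ is a cycle.
It defines a class of weight $v + w_i$ in $\pi_0 \End(\widetilde{L}) \simeq
(\pi_0 R_U)[\hbar]$, whose reduction modulo $\hbar$ is $\partial_i(f y_I)$. The
equation shows that $t_i$ acts on $\widetilde{L}$ as $-\hbar^{ev} u_i$. Now set
$\hbar = 1$.
\end{proof}

\begin{lemma}
\label{splitting}
The intersection $\pic^+ \cap \langle \Sigma k\rangle$ is trivial.
\end{lemma}
\begin{proof}
Suppose that $\widetilde{L}/\hbar \simeq \one$ and that $\widetilde{L}$
specializes to a suspension of the unit. Then $\pi_* \widetilde{L}$ is a
finitely generated $T[\hbar]$-module of rank $2^n$. Its $\hbar$-Bockstein
spectral sequence starts from the free $T$-module $\pi_* R_U$ of rank $2^n$,
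and stabilizes at a $T$-module of the same rank. A first nonzero differential
would lower the rank, so there is none. Hence $\pi_*\widetilde{L}$ has no
$\hbar$-torsion, and $1 \in \pi_0 (\widetilde{L}/\hbar)$ lifts to a map $\one
\to \widetilde{L}$. This is an equivalence by Lemma~\ref{nakayama}.
\end{proof}

\subsection{Affine open subsets}

Define an additive map $\rho \colon (\pi_0 R_U)^n \to \pi_{-1} R_U$ as follows:
the coefficient of $y_I$ in $\rho(\mu_1, \dots, \mu_n)$ is the coefficient of
$y_{I \setminus \{i\}}$ in $\mu_i$, where $i = \min I$. Then $\rho(\partial_1
\beta, \dots, \partial_n \beta) = \beta$. If each $\mu_i$ has weight $v + w_i$,
then $\rho(\mu)$ has weight $v$. By Theorem~\ref{traceestimate} and
\eqref{log}, we obtain a homomorphism
\begin{equation}
\label{lambda}
\lambda \colon \pic(A,U) \to H^0(U, \cE^0), \qquad \lambda(L) = \rho\bigl(\log
\chi_1(L), \dots, \log \chi_n(L)\bigr).
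\end{equation}
It is compatible with restriction to smaller affine open subsets.

\begin{proof}[Proof of Theorem~\ref{affinethm}]
The object of Proposition~\ref{construct} satisfies $\lambda(L) = -f y_I$
modulo terms of higher weight. Only finitely many weights occur in $\cE^0$, so
$\lambda$ maps $\pic^+$ onto $H^0(U, \cE^0)$. By Lemma~\ref{splitting}, it
remains to show that $\lambda(L) \neq 0$ for $L \notin \langle \Sigma k
\rangle$.

By Proposition~\ref{trivialmonodromy}, some $\chi_i(L)$ is different from $1$.
Let $v$ be maximal such that $\chi_i(L) - 1$ has weight $\geq v + w_i$ for all
$i$. Then $v > 0$ by Theorem~\ref{traceestimate}. Let $\tau_i$ be the component
of $\chi_i(L)$ of weight $v + w_i$; these are not all zero. The component of
\eqref{closed} of weight $v + w_i + w_j$ reads
\[ \partial_i \tau_j + \partial_j \tau_i = 0, \qquad i \neq j. \]
Hence $\partial_j \partial_i \tau_i = \partial_i^2 \tau_j = 0$ for all $j$.
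Since $\partial_i \tau_i$ has odd degree, it vanishes by \eqref{kernel}.

These relations imply that $\tau_i = \partial_i \beta$ for all $i$, for some
$\beta \in \pi_{-1} R_U$ of weight $v$. Indeed, subtracting $\partial_i(y_1
\tau_1)$ from each $\tau_i$ preserves the relations and makes $\tau_1 = 0$.
The other $\tau_i$ then do not involve $y_1$, and we continue with $y_2$, and
so on. Finally, $\beta \neq 0$, and $\beta$ is the component of $\lambda(L)$ of
weight $v$.
\end{proof}

\subsection{General open subsets}

We first record two facts about projective space.

\begin{lemma}
\label{twists}
Let $n \geq 2$, and let $U \subset \PP^{n-1}$ be a nonempty open subset.
\begin{enumerate}
\item For fixed $s$, the groups $H^s(U, \cO(-j))$ with $1 \leq j \leq n-1$ are
either all zero or all nonzero.
\item If they are zero for all $s \geq 1$, then $U$ is affine or $U =
\PP^{n-1}$.
\end{enumerate}
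\end{lemma}
\begin{proof}
(1) Let $q \geq n$ be a power of $p$, and decompose $S$ according to exponents
modulo $q$. This shows that the direct image of $\cO(-j)$ under the absolute
$q$-power Frobenius is a sum of copies of the bundles $\cO(-j')$ with $0 \leq
qj' - j \leq n(q-1)$, each of which occurs. These are exactly the $j'$ with $1
\leq j' \leq n-1$.

(2) Let $U' \supset U$ be the complement of the divisorial components of
$\PP^{n-1} \setminus U$. It is affine or equal to $\PP^{n-1}$, and line bundles
have the same sections over $U'$ and $U$. Let $\mathcal{G}$ be the fiber of the
map between the derived direct images of $\cO_{U'}$ and $\cO_U$ on $\PP^{n-1}$.
By hypothesis, $R\Gamma(\mathcal{G}(-j)) = 0$ for $1 \leq j \leq n-1$. Since
$\cO, \dots, \cO(n-1)$ generate the quasi-coherent derived category, it follows
that $\mathcal{G} \simeq R\Gamma(\mathcal{G}) \otimes_k \cO$. But $\mathcal{G}$
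vanishes on $U$. So $\mathcal{G} = 0$ and $U = U'$.
\end{proof}

We use the descent spectral sequence \cite[\S 3]{MS}
\begin{equation}
\label{ss}
E_2^{s,t} = H^s(U, \pi_t \pics(\cR)) \implies \pi_{t-s} \pics(R_U), \qquad t -
s \geq 0,
\end{equation}
with differentials $d_r \colon E_r^{s,t} \to E_r^{s+r, t+r-1}$. It vanishes for
$s \geq n$.

\begin{lemma}
\label{noincoming}
Every class in \eqref{ss} with $t - s \geq 1$ is a permanent cycle. Hence
$E_\infty^{s,t} \subset E_2^{s,t}$ whenever $t - s \geq 0$.
\end{lemma}
\begin{proof}
The sheaf of spaces $\Omega^{\infty+1} \pics(\cR) = GL_1(\cR)$ is a union of
components of $\Omega^\infty \cR$. By \eqref{formal}, it is a product of
Eilenberg--MacLane sheaves. So every section of a layer of its Postnikov tower
lifts through the whole tower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generalthm}]
The maps \eqref{lambda} glue to a homomorphism $\lambda \colon \pic(A,U) \to
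H^0(U, \cE^0)$. Let $U'$ be as in the proof of Lemma~\ref{twists}, so that
$H^0(U, \cE^0) = H^0(U', \cE^0)$. If $U'$ is affine, then
Theorem~\ref{affinethm} for $U'$ provides a section of $\lambda$. Otherwise $U'
= \PP^{n-1}$, and the target of $\lambda$ is zero, because $\cE^0$ is a sum of
negative line bundles. In both cases $\pic(A,U) \simeq H^0(U, \cE^0) \times
\ker \lambda$.

Let $\pic^1$ be the group of locally trivial objects whose class in
\[ E_2^{1,1} = H^1(U, \cB_0^\times) \times H^1(U, 1 + \cN) \]
lies in the second factor. We claim that $\ker \lambda = \langle \Sigma k
\rangle \times \pic^1$. An object $L \in \ker \lambda$ is locally a suspension
of the unit. So the sheaf $\pi_* L$ modulo nilpotents is an invertible graded
$\cB$-module on $U$. It extends to a graded reflexive $B$-module of rank one,
which is free because $B$ is a polynomial ring. Thus some suspension of $L$
lies in $\pic^1$. If $\Sigma^i k$ lies in $\pic^1$, then $\cB$ has a unit of
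degree $i$ over $U$. By \eqref{formal} this lifts to a unit of $\pi_* R_U$, so
$\Sigma^i k$ is trivial. This proves the claim.

For $s \geq 2$, let $\pic^s$ be the $s$th stage of the filtration on the
abutment of \eqref{ss}. We have $1 + \cN \simeq \cE^1$ by \eqref{log}, and
$\pi_s \pics(\cR) = \pi_{s-1} \cR = \cE^s$ for $s \geq 2$.
Lemma~\ref{noincoming} now gives the required injections.

The differentials leaving $E^{s,s}$ land in subquotients of $H^r(U, \pi_{r-2}
\cR)$ with $s + 2 \leq r \leq n-1$. For $s \geq 1$ and such $r$, the sheaf
$\pi_{r-2}\cR$ is a sum of bundles $\cO(-j)$ with $1 \leq j \leq n-1$, by
\eqref{weights}. The last assertion therefore follows from
Lemma~\ref{twists}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cycliccor}]
For $s \leq n-1$, the summands of $\cE^s$ are bundles $\cO(-j)$ with $1 \leq j
\leq n-1$. These have no cohomology on $\PP^{n-1}$, so for $U = \PP^{n-1}$ we
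recover Dade's theorem.

If $U$ is affine, we must decide when $\cE^0 = 0$, that is, when $\delta(I)
\leq 1$ for all $I$ of odd size. This holds for $n \leq 2$, and in that case
every proper open subset is affine. The numbers $1 - 2/q$ equal $0$, $1/3$,
$1/2$ for $q = 2,3,4$, and lie strictly between $1/2$ and $1$ for $q \geq 5$.
For $n \geq 3$, this gives the list in (2).

Now let $U$ be neither affine nor $\PP^{n-1}$. By Lemma~\ref{twists}(2), there
is a largest $s \geq 1$ with $H^s(U, \cO(-1)) \neq 0$. Then $\pic^s \simeq
H^s(U, \cE^s)$, which is nonzero unless $\cE^s = 0$. The latter happens only
if $s = 1$ and all $q_i = 2$. In that case $\cE^0 = 0$ as well, so $\pic(A,U) =
\langle \Sigma k \rangle$.
\end{proof}

\subsection{A nonzero differential}

The following example is adapted from Reisner's arrangement, whose Bockstein
homomorphisms were studied by Singh and Walther \cite{SW}.

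\begin{example}
\label{strict}
Let $k = \FF_2$ and $A = C_2^{11}$. We construct a $U$ for which $\pic^2/\pic^3
\to H^2(U, \cE^2)$ is not surjective.

Label the vertices of the six-vertex triangulation of $\mathbb{RP}^2$ by the
five standard basis vectors of $\ZZ^5$ and the negative of their sum. For a
face $\sigma$, let $Z_\sigma \subset \mathbb{A}^5_\ZZ$ be the span of its
vertices, and put $Z = \bigcup Z_\sigma$. Any two triangles share a vertex, and
any five labels form a basis, so $Z_\sigma \cap Z_{\sigma'} = Z_{\sigma \cap
\sigma'}$. Consider the Mayer--Vietoris spectral sequence for the ten
components of $Z$ \cite[Th.~2.1]{Lyu}:
\[ E_1^{-a,b} = \bigoplus H^b_{Z_{\sigma_0} \cap \dots \cap
Z_{\sigma_a}}(\cO) \implies H^{b-a}_Z(\cO). \]
The local cohomology along $Z_\sigma$ is $\ZZ$-free and lies in degree $5 -
|\sigma|$. By the nerve theorem,
\[ E_2^{-a,b} = \bigoplus_{|\sigma| = 5-b} H^b_{Z_\sigma}(\cO) \otimes
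\widetilde{H}_{a-1}(\mathrm{link}\, \sigma; \ZZ). \]
The link of a nonempty face is a sphere of dimension $2 - |\sigma|$, so these
faces contribute only in total degree $2$. The empty face contributes
$H^5_{\{0\}}(\cO)/2$ in total degree $3$. It lies in the top row, so it
receives no differentials. Thus $H^3_Z(\cO) \simeq H^5_{\{0\}}(\cO)/2$, which
is $\ZZ/2$ in polynomial degree $-5$.

Put $V = (\mathbb{A}^5 \setminus Z)_{\FF_2}$. It follows that some $\beta \in
H^1(V, \cO)$ of polynomial degree $-5$ has a nonzero Bockstein $\beta' \in
H^2(V, \cO)$. We claim that $\beta \cup \beta \neq 0$. Lift $\beta$ to a
\v{C}ech cochain $b$ modulo $4$, so that $db = 2\beta'$, and let $\varphi$ be
the Frobenius lift $x_i \mapsto x_i^2$. Let $b^2$ be the cochain obtained by
squaring the values of $b$. Then $d(b^2) = 2\, \beta \cup \beta$ and $d
\varphi(b) = 2 \varphi(\beta')$, while $b^2 \equiv \varphi(b) \bmod 2$. Hence
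$\beta \cup \beta = \varphi(\beta')$ in cohomology. This is nonzero because $V$
is Frobenius split.

Let $U \subset \PP^{10}$ be the image of $V \times V \times \mathbb{A}^1$. The
class $\gamma = \beta \otimes \beta \otimes x_{11}^9 \in H^2(U, \cO(-1))$ has
$\gamma^2 \neq 0$, by the K\"unneth formula. Suppose that $L \in \pic^2$ maps to
$\gamma y_1 \in H^2(U, \cE^2)$. By Lemma~\ref{operators}, $\chi_1(L) - 1$ is
detected by $\gamma$ in the descent spectral sequence for $\pi_* R_U$. That
spectral sequence is multiplicative, and it degenerates by \eqref{formal}. So
$\chi_1(L)^2 - 1 = (\chi_1(L) - 1)^2 \neq 0$, which contradicts $a_1^2 = 1$.
\end{example}

\section{The local form of Dade's theorem}

\subsection{The positive result}

The first step below is the trace argument of \cite[\S 5.3]{Mathew}.

\begin{proof}[Proof of Theorem~\ref{fdthm}(1)]
Let $L \in \pic(A,U)$ be the localization of a finite-dimensional module $M$.
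The operator $t_i$ is nilpotent on $M$, so its trace is zero. By
\eqref{tracechi}, $\chi_i(L) = 1$ for all $i$. Hence $\lambda(L) = 0$, and
after a suspension we may assume that $L \in \pic^1$.

Suppose that $L \in \pic^s$, and let $\xi \in E_2^{s,s}$ be its class. It
suffices to show that $\xi = 0$. The operators $m_i$ act on \eqref{ss} and
annihilate $L$. By Lemma~\ref{noincoming}, it follows that $m_i \xi = 0$ in
$E_2^{s,s+1} = H^s(U, \pi_s \cR)$.

If $s \geq 2$, this says that $\partial_i \xi = 0$ for all $i$. By
\eqref{kernel}, $\xi = 0$ when $s$ is even, and $\xi \in H^s(U,
\cO(-(s-1)/2))$ when $s$ is odd. The latter group is zero by our hypothesis and
Lemma~\ref{twists}(1).

If $s = 1$, suppose that $\xi$ is represented by a \v{C}ech cocycle $1 + \nu$,
where $\nu$ has weight $\geq v > 0$. The weight $v$ component $\nu_v$ is an
additive cocycle. By Lemma~\ref{operators}, the component of $m_i \xi$ of
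weight $v + w_i$ is $\pm\partial_i [\nu_v]$, so this vanishes for all $i$. The
summand $I = \emptyset$ of $\pi_0 \cR$ has weight zero, so $[\nu_v] = 0$ by
\eqref{kernel}. We can therefore modify $1 + \nu$ by a coboundary so that $\nu$
has weight $> v$. After finitely many steps we find that $\xi = 0$.
\end{proof}

\subsection{The counterexamples}

We write $K$ for nonconnective algebraic $K$-theory. For a dg algebra $G$ and
$d \geq 1$, the map $BGL_1(G) \to \Omega^\infty K(G)$ induces a natural
homomorphism $\kappa \colon \pi_d G \to K_{d+1}(G)$.

\begin{proposition}
\label{kvanish}
Let $G = E[x^{-1}]$ be the dg algebra attached to the cyclic group $C_q$ over
$\FF_p$, and let $z$ be a variable of degree zero. For $j \geq 1$, one has
$\kappa(z^{qj} x^{-j}) = 0$ in $K_{2j+1}(G[z])$.
\end{proposition}
\begin{proof}
Up to retracts, the compact $G$-modules form the quotient of the bounded
derived category of $\FF_p[t]/t^q$ by the perfect complexes. Localization and
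d\'evissage give an exact sequence
\[ K_{2j+1}(\FF_p) \to K_{2j+1}(G) \to K_{2j}(\FF_p[t]/t^q). \]
The first group is finite of order prime to $p$, and $K_{2j}(\FF_p) = 0$
\cite{Quillen}. The relative group $K_{2j}(\FF_p[t]/t^q, (t))$ is also zero
\cite[Th.~A]{HM}. So $K_{2j+1}(G)$ has no $p$-torsion, and $\kappa(x^{-j}) =
0$.

The dg algebra $G[z^{\pm 1}]$ has an automorphism which fixes $z$ and
multiplies the weight $v$ part of $G$ by $z^{qv}$. It carries $x^{-j}$ to
$z^{qj} x^{-j}$. Hence our class vanishes in $K_{2j+1}(G[z^{\pm 1}])$. Finally,
$K_*(G[z]) \to K_*(G[z^{\pm 1}])$ is split injective, by the fundamental
theorem of $K$-theory for stable $\infty$-categories \cite{Saunier}; see also
\cite{KK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fdthm}(2)]
Write $c = 2j+2$. The set $U$ is covered by $D_+(x_1), \dots, D_+(x_c)$; let
$V$ be their intersection. For a sheaf $\mathcal{F}$ of pointed spaces,
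$\mathcal{F}(U)$ is the limit of a punctured $c$-cube with last vertex
$\mathcal{F}(V)$. Mapping in the diagram which is a point at all other
vertices, we obtain a map
\[ \partial \colon \pi_{c-1} \mathcal{F}(V) \to \pi_0 \mathcal{F}(U), \]
natural in $\mathcal{F}$.

We apply this to the map $\Omega^\infty \pics(R_{(-)}) \to \Omega^\infty
K(R_{(-)})$, with both sides pointed by the unit module. The target is a
Zariski sheaf by the argument of \cite[\S 8]{TT}: on compact objects,
restriction from $U_1 \cup U_2$ to $U_1$ and from $U_2$ to $U_1 \cap U_2$ are
Verdier quotients up to retracts, with the same kernel.

Put $T = S[(x_1 \cdots x_c)^{-1}]$ and
\[ \zeta = \frac{x_n^c}{x_1 \cdots x_c} \in T, \qquad \xi = \zeta^{q_1 j}
x_1^{-j} \in \pi_{2j} R_V = \pi_{c-1} \pics(R_V). \]
Let $L = \partial \xi \in \pic(A,U)$. By naturality of $\partial$ along the
Postnikov tower, $L$ lies in $\pic^{c-1}$. Its image in $H^{c-1}(U,
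\cE^{c-1})$ is, up to sign, the \v{C}ech class of $\xi$. This class is nonzero,
because $\xi$ is a monomial in which each of $x_1, \dots, x_c$ has negative
exponent. By Theorem~\ref{generalthm}, $L$ is not a suspension of the unit.

Let $G$ be as in Proposition~\ref{kvanish}, with $q = q_1$. The first factor of
$A$, together with $z \mapsto \zeta$, gives a map of dg algebras $G[z] \to
E_T$. It carries $z^{qj}x^{-j}$ to $\xi$. Hence $\kappa(\xi) = 0$, and
naturality of $\partial$ shows that $[L] = [\one]$ in $K_0(R_U)$.

The localizations of finite-dimensional modules form a dense triangulated
subcategory of the compact $R_U$-modules \cite[Th.~2.1]{Neeman}. An object
belongs to such a subcategory if and only if its class lies in the
corresponding subgroup of $K_0$ \cite[Th.~2.1]{Thomason}. Therefore $L$ is the
localization of a finite-dimensional module.
\end{proof}

It remains to deduce the last sentence of Theorem~\ref{fdthm}. If $n \geq 5$,
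part (2) applies with $c = 4$. If $n \leq 4$ and $s \geq 3$, then $H^s(U,
\cO(-1))$ is a quotient of $H^s(\PP^{n-1}, \cO(-1)) = 0$, since cohomology with
supports vanishes above the dimension. So part (1) applies to every $U$.

\end{document}
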